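\documentclass[journal,twocolumn,10pt]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\begin{document}
\title{On secret sharing with low-degree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a polynomial secret sharing scheme, the shares are low-degree polynomials in the secret and the dealer's randomness, while the reconstruction is unrestricted. Paskin-Cherniavsky and Radune, and Beimel, Othman and Peter, asked for lower bounds on the share size of such schemes. We show that almost all access structures on $n$ parties need shares of $2^{n/(d+1)-O(\log n)}$ bits if the shares have degree $d$ in the randomness. This holds over all finite fields and already for statistical security with constant error. For degree two we prove more: in odd characteristic, a perfect quadratic scheme remains perfect when its quadratic terms are deleted. Hence every lower bound for linear schemes applies to it. We also reduce all perfect schemes of degree one in the randomness to linear schemes, with no loss in the information ratio. As an application, the optimal message length for perfect quadratic two-server conditional disclosure of secrets with $N$ inputs per server is $\Theta(N^{1/2})$ over any fixed field of odd order, and $\Theta(N^{1/3})$ over any fixed field of even order. The proofs use collision counting, polarization of quadratic maps and restrictions to random affine subspaces.
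\end{abstract}

\section{Introduction}

A secret sharing scheme lets a dealer split a secret among $n$ parties so that prescribed coalitions can recover it and the others learn nothing~\cite{blakley,shamir}. Such schemes underlie multiparty computation and threshold cryptography, and their main cost is the length of the shares. We write $[n]=\{1,\dots,n\}$, and $\log$ denotes the binary logarithm.

\begin{definition}
Let $S$ be a finite set with $|S|\geq 2$. A \emph{scheme} over $\F_q$ with secrets in $S$ is a mapping
\[
P\colon S\times \F_q^{\rho}\rightarrow \F_q^{\ell_1}\times\dots\times\F_q^{\ell_n}.
\]
To share $s$, the dealer picks $r\in\F_q^\rho$ uniformly and hands the $i$th block of $P(s,r)$ to party $i$. The blocks held by $A\subseteq[n]$ are denoted by $P_A(s,r)$. The \emph{share size} of $P$ is $\max_i\ell_i\log q$, and its \emph{information ratio} is the share size divided by $\log|S|$.
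\end{definition}

We use two levels of security. Let $\Delta$ denote statistical distance.

\begin{definition}\label{def:realize}
Let $\cF$ be a nonempty family of subsets of $[n]$ and $f\colon\cF\rightarrow\{0,1\}$. A member of $\cF$ is \emph{authorized} if $f$ maps it to $1$, and \emph{forbidden} otherwise.

The scheme $P$ \emph{realizes $f$ perfectly} if $P_A(s,r)=P_A(s',r')$ implies $s=s'$ for every authorized $A$, and the distribution of $P_T(s,r)$ does not depend on $s$ for every forbidden $T$.

It \emph{realizes $f$ weakly} if there are $s_0,s_1\in S$ such that $\Delta(P_A(s_0,r),P_A(s_1,r))$ is at least $2/3$ for all authorized $A$ and at most $1/3$ for all forbidden $A$.
\end{definition}

A perfect realization is also a weak one. If $\cF$ contains all subsets and $f$ is monotone, then $f$ is an \emph{access structure}. Definition~\ref{def:realize} also covers \emph{conditional disclosure of secrets} (CDS)~\cite{gikm} for a predicate $f\colon[N]^t\rightarrow\{0,1\}$. Here the parties are the pairs $(j,x)\in[t]\times[N]$, and the share of $(j,x)$ is the message that server $j$ sends on input $x$. The family $\cF$ consists of the sets $\{(1,x_1),\dots,(t,x_t)\}$.

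\begin{definition}\label{def:degree}
A scheme has \emph{randomness degree} at most $d$ if, for each fixed $s$, all coordinates of $P(s,r)$ are polynomials of degree at most $d$ in $r$. Their coefficients may depend on $s$ in any way.

A scheme is \emph{linear}, respectively \emph{quadratic}, if $S=\F_q^k$ for some $k\geq1$ and all coordinates of $P$ have total degree at most one, respectively two, in $(s,r)$.
\end{definition}

Linear schemes with $k>1$ are often called multi-linear. None of these notions restricts how the secret is reconstructed.

General constructions for arbitrary access structures, such as~\cite{an}, have exponential share size, whereas Csirmaz's lower bound for unrestricted schemes is only $\Omega(n/\log n)$. Much more is known for restricted classes, see Table~\ref{t:known}.

\begin{table}[ht]
\centering
\begin{tabular}{||l|c|c|c||}
\hline
Schemes & Lower bound & Structures & \\
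\hline\hline
Arbitrary & $\Omega(n/\log n)$ & explicit & \cite{csirmaz}\\
\hline
Linear & $2^{n/2-o(n)}$ & almost all & \cite{bgw}\\
\hline
Linear & $2^{n^{\Omega(1)}}$ & explicit & \cite{pitassi}\\
\hline
Linear (ratio) & $n^{\Omega(\log n)}$ & explicit & \cite{bbpt}\\
\hline
Degree $d$ reconstr. & $2^{n/(d+1)-o(n)}$ & almost all & \cite{bop}\\
\hline
\end{tabular}
\caption{Earlier lower bounds on the share size and the information ratio.}
\label{t:known}
\end{table}

Nonlinear schemes can escape the bounds for linear ones. Beimel and Ishai~\cite{bi} gave the first evidence of this, using quadratic residuosity. Liu, Vaikuntanathan and Wee~\cite{lvw} found a two-server CDS protocol that is quadratic over $\F_2$ and has messages of length $O(N^{1/3})$, while linear protocols need length $\Omega(N^{1/2})$ in the worst case.

Paskin-Cherniavsky and Radune~\cite{pr} began the systematic study of polynomial sharing. They converted two subclasses of the schemes of randomness degree one into linear schemes, at the cost of a factor $O(n)$. For randomness degree two, they handled schemes in odd characteristic without terms that are linear in $r$, and showed that these realize only trivial access structures. They left the general cases of randomness degree one and two open. They also pointed out that a good bound on the dealer's randomness would give lower bounds by counting, but their own bound is exponential.

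Beimel, Othman and Peter~\cite{bop} constructed quadratic schemes over $\F_2$ for general access structures, and proved lower bounds when the \emph{reconstruction} has low degree. They gave evidence that low-degree sharing can be more powerful than low-degree reconstruction, and they too asked for lower bounds on the former.

\begin{problem}[\cite{pr,bop}]\label{prob}
Prove strong lower bounds for schemes whose shares are polynomials of low degree, with no assumption on the reconstruction. In particular, treat randomness degree one and two.
\end{problem}

We solve this problem for the share size in every constant degree. Almost all access structures need shares of $2^{n/(d+1)-O(\log n)}$ bits in any weak realization of randomness degree $d$. This is the exponent that was known for reconstruction of degree $d$, and the bound stays superpolynomial as long as $d=o(n/\log n)$. We are not aware of an earlier superpolynomial bound for general polynomial sharing, even for perfect quadratic schemes over $\F_2$.

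For two classes we show that nonlinearity gains nothing at all. These are the perfect schemes of randomness degree one over any field, and the perfect quadratic schemes in odd characteristic. This gives bounds for explicit access structures and for the information ratio. It also shows that the use of characteristic two in the quadratic CDS protocols of~\cite{lvw,bop} is unavoidable, as long as every field element can be a secret.

The closest linearization result that we know is due to Beimel, Farr\`as and Moya~\cite{bfm}. It concerns ideal polynomial schemes over fields of large characteristic and uses algebraic geometry. Ours is limited to degree two, but it allows shares of any length and holds already over $\F_3$. A limitation of degree two under perfect privacy was proved for randomizing polynomials by Ishai and Kushilevitz~\cite{ik}.

Two of our tools come from elsewhere. Writing a difference of two values of a quadratic mapping as a derivative at the midpoint is familiar from the proof of Wang's theorem on the Jacobian conjecture in degree two, see~\cite{bcw}. That identity gives the correctness of the linearized scheme, and we combine it with a count of collisions to get privacy. Reducing randomness by sampling goes back to Newman~\cite{newman} and was applied to CDS in~\cite{av}. A reduction that keeps the degree of a polynomial source was used by Chattopadhyay, Goodman and Gurumukhani~\cite{cgg} to construct extractors. We prove the version that we need. It does not preserve perfect security, but a counting argument does not require this.

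\section{Schemes whose shares are polynomials}

\subsection{Preliminaries}

For a vector $v$ or a set $X$ in $\F_q^{\ell_1}\times\dots\times\F_q^{\ell_n}$, we write $v_A$ and $X_A$ for the projections onto the blocks in $A$. Constant terms do not affect Definition~\ref{def:realize}, so we regard a linear scheme as a linear mapping. The following criterion is standard.

\begin{lemma}\label{lem:linear}
A linear scheme $\Lambda$ realizes $f$ perfectly if and only if both of the following hold.
\begin{enumerate}
\item[(a)] If $A$ is authorized and $\Lambda_A(s,r)=0$, then $s=0$.
\item[(b)] If $T$ is forbidden, then for every $s$ there is an $r$ with $\Lambda_T(s,r)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By linearity, (a) is the condition on authorized sets. For fixed $s$, the vector $\Lambda_T(s,r)$ is uniform on a coset of the subspace $\Lambda_T(0,\F_q^\rho)$. These cosets coincide if and only if each of them contains $0$.
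\end{proof}

A perfect linear scheme with $k=1$ is equivalent to a monotone span program with $\sum_i\ell_i$ rows~\cite{kw}. A linear scheme with $k>1$ becomes one with $k=1$ when its secrets are restricted to a line through $0$. The known explicit bounds can therefore be stated as follows.

\begin{theorem}[\cite{pitassi,bbpt}]\label{thm:known}
There is an explicit sequence of access structures for which every perfect linear scheme, over any finite field, has share size $2^{n^{\Omega(1)}}$. There is also an explicit sequence for which every perfect linear scheme has information ratio $n^{\Omega(\log n)}$.
\end{theorem}

Now let $P$ be a quadratic scheme and $V=\F_q^k\times\F_q^\rho$. For $z\in V$, let $\sigma(z)\in\F_q^k$ be its secret part. We write
\[
P(z)=P(0)+\Lambda(z)+Q(z),
\]
where $\Lambda$ collects the monomials of degree one and $Q$ those of degree two. We call $\Lambda$ the \emph{linear part} and $Q$ the \emph{quadratic part} of $P$. The mapping
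\[
B(w,h)=Q(w+h)-Q(w)-Q(h)
\]
is bilinear.

\begin{definition}
The quadratic part $Q$ is \emph{split} if for every $h\in V$ there is an element $\theta(h)\in V$ with $Q(\theta(h)+h)=Q(\theta(h))$.
\end{definition}

\begin{lemma}\label{lem:split}
The quadratic part is split in each of the following cases.
\begin{enumerate}
\item[(a)] The order $q$ is odd.
\item[(b)] The variables can be divided into two groups so that each monomial of $Q$ contains one variable from each group.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), take $\theta(h)=-h/2$ and use $Q(-z)=Q(z)$. In case (b), write $h=(h_1,h_2)$ according to the groups and take $\theta(h)=(-h_1,0)$. Then $\theta(h)+h=(0,h_2)$, and $Q$ vanishes at both points.
\end{proof}

\subsection{The reductions to linear schemes}

We start with quadratic schemes. The pairs of inputs of $P$ will be partitioned into classes, so that within each class the difference of the outputs is a linear function of the difference of the inputs. Each class then defines a linear scheme. If one of them failed to be private, $P$ would have too few collisions between different secrets, and no other class could make up for the loss.

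\begin{theorem}\label{thm:quadratic}
Let $P$ be a quadratic scheme whose quadratic part is split. If $P$ realizes $f$ perfectly, then so does its linear part $\Lambda$.
\end{theorem}
\begin{proof}
For $w\in V$, define the linear mapping
\[
\Lambda^w(h)=\Lambda(h)+B(w,h).
\]
We show that every $\Lambda^w$ realizes $f$ perfectly. The theorem is the case $w=0$.

To a pair $(w,h)\in V^2$ we assign the pair
\begin{equation}\label{eq:pair}
z=w+\theta(h),\qquad z'=w+\theta(h)+h.
\end{equation}
This is a bijection of $V^2$, since $h=z'-z$ and $w=z-\theta(h)$. Abbreviating $\theta=\theta(h)$, we have
\begin{align*}
Q(z')&=Q(w)+Q(\theta+h)+B(w,\theta+h),\\
Q(z)&=Q(w)+Q(\theta)+B(w,\theta).
\end{align*}
As $Q(\theta+h)=Q(\theta)$, subtraction gives
\begin{equation}\label{eq:diff}
P(z')-P(z)=\Lambda^w(h).
\end{equation}

Let $A$ be authorized and $\Lambda^w_A(h)=0$. By Eq.~\eqref{eq:diff} we have $P_A(z)=P_A(z')$. Hence $z$ and $z'$ contain the same secret, which means $\sigma(h)=0$. This is condition (a) of Lemma~\ref{lem:linear}.

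Let $T$ be forbidden, and let $\mu$ be the distribution of $P_T(s,r)$, which is the same for all $s$. For $a\in\F_q^k$, let $C(a)$ be the number of pairs $(z,z')\in V^2$ with
\[
P_T(z)=P_T(z')\quad\text{and}\quad\sigma(z')-\sigma(z)=a.
\]
There are $q^k$ pairs of secrets with difference $a$, and each contributes $q^{2\rho}\sum_y\mu(y)^2$ pairs $(z,z')$. Thus
\begin{equation}\label{eq:equal}
C(a)=C(0)\quad\text{for all }a\in\F_q^k.
\end{equation}
Counting the same pairs by means of Eqs.~\eqref{eq:pair} and~\eqref{eq:diff}, we get $C(a)=\sum_{w\in V}C_w(a)$, where
\[
C_w(a)=|\{h\in\ker\Lambda^w_T\colon\sigma(h)=a\}|.
\]
The set on the right is either empty or a coset of the subspace counted by $C_w(0)$. Therefore $C_w(a)\leq C_w(0)$ for every $w$. By Eq.~\eqref{eq:equal}, equality holds for every $w$, so $C_w(a)=C_w(0)\geq1$. This is condition (b) of Lemma~\ref{lem:linear}.
\end{proof}

Next we treat randomness degree one. Here the dependence on the secret is arbitrary, so there is no linear part to pass to. We use one copy of the scheme for each secret instead.

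\begin{theorem}\label{thm:one}
If a scheme over $\F_q$ of randomness degree at most one realizes $f$ perfectly, then some linear scheme over $\F_q$ realizes $f$ perfectly with the same or a smaller information ratio.
\end{theorem}
\begin{proof}
For each $s\in S$, the vector $P(s,r)$ is uniform on an affine subspace $v_s+W_s$. Let $U$ be spanned by all subspaces $W_s$ and all differences $v_s-v_{s'}$. Then all the sets $v_s+W_s$ lie in one coset of $U$.

If $T$ is forbidden, the projections $(v_s+W_s)_T$ coincide. So the subspace $(W_s)_T$ does not depend on $s$, and it contains all $(v_s-v_{s'})_T$. Hence
\begin{equation}\label{eq:forb}
U_T=(W_s)_T\quad\text{for all }s\in S.
\end{equation}

If $A$ is authorized, the projections $(v_s+W_s)_A$ are pairwise disjoint subsets of a coset of $U_A$. Put $c_s=\dim U_A-\dim(W_s)_A$. Comparing sizes and using the inequality of arithmetic and geometric means, we find
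\[
1\geq\sum_{s\in S}q^{-c_s}\geq|S|\,q^{-\frac1{|S|}\sum_s c_s}.
\]
Consequently
\begin{equation}\label{eq:auth}
\sum_{s\in S}c_s\geq\kappa,\quad\text{where }\kappa=\lceil|S|\log_q|S|\rceil.
\end{equation}

Let $\mathbf U=\prod_{s\in S}U$ and $\mathbf W=\prod_{s\in S}W_s\subseteq\mathbf U$. Party $i$ is given its block in each of the $|S|$ factors. By Eqs.~\eqref{eq:forb} and~\eqref{eq:auth}, we have $\mathbf U_T=\mathbf W_T$ for forbidden $T$ and $\dim(\mathbf U_A/\mathbf W_A)\geq\kappa$ for authorized $A$. Both properties survive an extension of scalars. We may therefore regard $\mathbf U$ and $\mathbf W$ as spaces over a finite extension $\K$ of $\F_q$ with $|\K|>\kappa|\cF|$.

Consider a linear mapping $M\colon\K^\kappa\rightarrow\mathbf U$ whose matrix entries are unknowns. For each authorized $A$, the induced mapping
\begin{equation}\label{eq:induced}
\K^\kappa\rightarrow\mathbf U_A/\mathbf W_A
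\end{equation}
is injective for some choice of $M$. So one of its $\kappa\times\kappa$ minors is a nonzero polynomial of degree $\kappa$ in the unknowns. Choose one such minor for each authorized $A$. Their product is a nonzero polynomial of degree less than $|\K|$, so it has a non-root over $\K$. We fix an $M$ for which all the mappings~\eqref{eq:induced} are injective.

Now share $x\in\K^\kappa$ as $M(x)+w$, with $w$ uniform in $\mathbf W$. Condition (a) of Lemma~\ref{lem:linear} holds by the choice of $M$, and condition (b) holds because $M(x)_T\in\mathbf U_T=\mathbf W_T$. This scheme is linear over $\K$, and hence over $\F_q$. Its information ratio is
\[
\frac{|S|\max_i\ell_i}{\kappa}\leq\frac{\max_i\ell_i}{\log_q|S|},
\]
and the right-hand side is the information ratio of $P$.
\end{proof}

\begin{corollary}\label{cor:explicit}
Both bounds of Theorem~\ref{thm:known} hold for perfect quadratic schemes in odd characteristic. The bound on the information ratio also holds for perfect schemes of randomness degree one over any finite field.
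\end{corollary}
\begin{proof}
The linear part of a quadratic scheme has the same secrets and the same share lengths as the scheme itself. Apply Lemma~\ref{lem:split} and Theorems~\ref{thm:quadratic} and~\ref{thm:one}.
\end{proof}

\subsection{The proof of the lower bound for arbitrary degree}

A direct count of schemes fails because the number $\rho$ of random elements is unbounded. We proceed as follows.
\begin{itemize}
\item We restrict the randomness to the image of an affine mapping in few variables. This keeps the degree and changes the relevant distributions only slightly.
\item We observe that the restricted scheme still determines $f$, and count the restricted schemes.
\item We compare this count with the number of access structures, or of CDS predicates.
\end{itemize}

Throughout this subsection, $\lambda$ and $d$ are positive integers, and every member of $\cF$ has at most $t$ elements.

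\begin{lemma}\label{lem:restrict}
Let $P$ be a scheme over $\F_q$ with share size at most $\lambda$. Let $\varepsilon>0$, and let $m$ be a positive integer with
\[
q^m\geq\frac{|S|\,|\cF|\,2^{t\lambda}}{4\varepsilon^2}.
\]
Then there is an affine mapping $\varphi\colon\F_q^m\rightarrow\F_q^\rho$ such that
\[
\Delta\bigl(P_A(s,\varphi(u)),P_A(s,r)\bigr)\leq\varepsilon
\]
for all $s\in S$ and $A\in\cF$, where $u$ and $r$ are uniform.
\end{lemma}
\begin{proof}
Let $\varphi(u)=Gu+g$, where the matrix $G$ and the vector $g$ are uniform and independent. For $u\neq u'$, the pair
\[
(\varphi(u),\varphi(u')-\varphi(u))=(Gu+g,G(u'-u))
\]
is uniform. So the $q^m$ points $\varphi(u)$ are uniform and pairwise independent.

Fix $s$ and $A$. Let $\mu$ be the distribution of $P_A(s,r)$, and put
\[
\mu_\varphi(y)=q^{-m}|\{u\colon P_A(s,\varphi(u))=y\}|.
\]
For each $y$, this is an average of $q^m$ pairwise independent indicators with mean $\mu(y)$. Its variance is thus at most $q^{-m}\mu(y)$. There are at most $2^{t\lambda}$ values of $y$, so the Cauchy--Schwarz inequality gives
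\[
\E\,\Delta(\mu_\varphi,\mu)^2\leq\frac{2^{t\lambda}}4\sum_y\E(\mu_\varphi(y)-\mu(y))^2\leq\frac{2^{t\lambda}}{4q^m}.
\]
The sum of these expectations over all $s$ and $A$ is at most $\varepsilon^2$. Hence for some $\varphi$ the sum of the squared distances is at most $\varepsilon^2$, and this $\varphi$ has the required property.
\end{proof}

From now on we put
\begin{equation}\label{eq:m}
m=t\lambda+\lceil\log|\cF|\rceil+11.
\end{equation}

\begin{proposition}\label{prop:short}
Suppose that $f$ is weakly realized by a scheme of randomness degree at most $d$ and share size at most $\lambda$. Then there are a prime power $q\leq2^\lambda$ and two polynomial mappings
\[
R^0,R^1\colon\F_q^m\rightarrow(\F_q^{\ell})^n,\qquad \ell=\lfloor\lambda/\log q\rfloor,
\]
of degree at most $d$ such that, for uniform $u$,
\[
\Delta(R^0_A(u),R^1_A(u))\;
\begin{cases}
>0.635&\text{if $A$ is authorized},\\
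<0.365&\text{if $A$ is forbidden}.
\end{cases}
\]
\end{proposition}
\begin{proof}
If the field has more than $2^\lambda$ elements, then all shares are empty and we may replace it by $\F_2$. So assume $q\leq2^\lambda$. We pad each share with zeros to length $\ell$, and keep only the two secrets $s_0,s_1$ from Definition~\ref{def:realize}.

By Eq.~\eqref{eq:m} we have $q^m\geq2^{11}|\cF|2^{t\lambda}$, so Lemma~\ref{lem:restrict} applies with $|S|=2$ and $\varepsilon=1/64$. Put $R^j(u)=P(s_j,\varphi(u))$. As $\varphi$ is affine, these mappings have degree at most $d$. By the triangle inequality, the distance is at least $2/3-1/32>0.635$ for authorized sets and at most $1/3+1/32<0.365$ for forbidden sets.
\end{proof}

\begin{theorem}\label{thm:count}
At most $2^{3n\lambda(m+1)^d}$ functions $f\colon\cF\rightarrow\{0,1\}$ are weakly realized, over some finite field, by a scheme of randomness degree at most $d$ and share size at most $\lambda$.
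\end{theorem}
\begin{proof}
The triple $(q,R^0,R^1)$ in Proposition~\ref{prop:short} determines $f$, because $f(A)=1$ exactly when the distance for $A$ exceeds $1/2$. There are at most $(m+1)^d$ monomials of degree at most $d$ in $m$ variables. For a given $q$, the number of pairs $(R^0,R^1)$ is therefore at most
\[
q^{2n\ell(m+1)^d}\leq2^{2n\lambda(m+1)^d}.
\]
Finally, there are at most $2^\lambda$ choices for $q$.
\end{proof}

\begin{corollary}\label{cor:almost}
Let $n\geq12$ and $K=\binom n{\lfloor n/2\rfloor}$, and suppose that
\[
\lambda\leq\frac{2^{n/(d+1)}}{6n^{5/4}}.
\]
Then at most a fraction $2^{-K/2}$ of the access structures on $n$ parties can be weakly realized with randomness degree at most $d$ and share size at most $\lambda$.
\end{corollary}
\begin{proof}
Here $t=n$ and $|\cF|=2^n$, so $m+1=n\lambda+n+12\leq3n\lambda$. Using $d\geq1$ and $K\geq2^n/(2\sqrt n)$, we bound the exponent in Theorem~\ref{thm:count} by
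\[
(3n\lambda)^{d+1}\leq\frac{2^n}{(2n^{1/4})^{d+1}}\leq\frac{2^n}{4\sqrt n}\leq\frac K2.
\]
On the other hand, a monotone function can be prescribed freely on the sets of size $\lfloor n/2\rfloor$, so there are at least $2^K$ access structures.
\end{proof}

\begin{corollary}\label{cor:cds}
Fix $t\geq2$ and $d\geq1$. For all but a fraction $2^{-N^t/2}$ of the predicates $f\colon[N]^t\rightarrow\{0,1\}$, every weak realization of randomness degree at most $d$ has share size $\Omega(N^{(t-1)/(d+1)})$ as $N\rightarrow\infty$.
\end{corollary}
\begin{proof}
Here $n=tN$ and $|\cF|=N^t$. Put $X=t(\lambda+\log N)+13$. Then $m+1\leq X$ and $t\lambda\leq X$, so the exponent in Theorem~\ref{thm:count} is at most $3NX^{d+1}$. This is at most $N^t/2$ whenever $X\leq(N^{t-1}/6)^{1/(d+1)}$. The largest integer $\lambda$ that satisfies this inequality is $\Omega(N^{(t-1)/(d+1)})$, and there are $2^{N^t}$ predicates.
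\end{proof}

Proposition~\ref{prop:short} also gives a conditional bound for a natural access structure. Schemes with an efficient dealer are known to be related to statistical zero knowledge~\cite{vv}. The proposition shows that, in constant degree, short shares already provide such a dealer.

\begin{corollary}\label{cor:clique}
Let the parties be the edges of the complete graph on $v$ vertices, and let a set of edges be authorized if it contains a clique on $\lceil v/2\rceil$ vertices. If these access structures have weak realizations of bounded randomness degree and polynomial share size, then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{corollary}
\begin{proof}
Under the hypothesis, the field $\F_q$ and the mappings $R^0,R^1$ of Proposition~\ref{prop:short} have descriptions of polynomial length, which we take as advice. A uniform $u\in\F_q^m$ can be sampled from polynomially many bits to within statistical distance $0.001$. Given a graph $A$, we can thus build two circuits in polynomial time whose output distributions have distance more than $0.63$ if $A$ contains the clique, and less than $0.37$ otherwise.

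Since $0.63^2>0.37$, distinguishing these two cases is a promise problem in $\mathrm{SZK}$~\cite{sv}. Moreover, $\mathrm{SZK}\subseteq\mathrm{coAM}$~\cite{fortnow,ah} and $\mathrm{coAM}\subseteq\mathrm{coNP/poly}$. The clique problem in question is NP-complete, so the claim follows.
\end{proof}

To see that our bounds are attained, we recall two known protocols. We include the proof because it shows where the characteristic enters.

\begin{proposition}[\cite{gkw,lvw}]\label{prop:upper}
Every predicate $f\colon[N]^2\rightarrow\{0,1\}$ is perfectly realized over $\F_q$ by a linear scheme with at most $\lceil N^{1/2}\rceil+1$ field elements per share. If $q$ is even, it is also perfectly realized by a quadratic scheme with at most $3\lceil N^{1/3}\rceil+1$ field elements per share.
\end{proposition}
\begin{proof}
The secret is $s\in\F_q$. Let $e_1,\dots,e_\nu$ be the unit vectors of $\F_q^\nu$, where $\nu$ is specified below.

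For the linear scheme, let $\nu=\lceil N^{1/2}\rceil$ and encode $y\in[N]$ as $(y_1,y_2)\in[\nu]^2$. Choose bilinear forms $D_x$ with $D_x(e_{y_1},e_{y_2})=f(x,y)$. The randomness consists of a vector $b\in\F_q^\nu$ and a linear form $c$. Party $(1,x)$ gets the linear form $a=D_x(\cdot,b)+c$. Party $(2,y)$ gets $u=b+se_{y_2}$ and $\gamma=c(e_{y_1})$. For every $s$, the pair $(a,u)$ is uniform, and
\[
\gamma=a(e_{y_1})-D_x(e_{y_1},u)+sf(x,y).
\]
So the two shares determine $s$ if $f(x,y)=1$, and are independent of $s$ otherwise.

For the quadratic scheme, let $\nu=\lceil N^{1/3}\rceil$, encode $y$ as $(y_1,y_2,y_3)\in[\nu]^3$, and put $g_j=e_{y_j}$. Choose trilinear forms $D_x$ with $D_x(g_1,g_2,g_3)=f(x,y)$ for all $y$. The randomness consists of vectors $b_1,b_2,b_3$ and linear forms $c_1,c_2,c_3$. Party $(1,x)$ gets
\begin{align*}
a_1&=D_x(\cdot,b_2,b_3)+c_1,\\
a_2&=D_x(b_1,\cdot,b_3)+c_2,\\
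a_3&=D_x(b_1,b_2,\cdot)+c_3.
\end{align*}
Party $(2,y)$ gets $u_j=b_j+sg_j$ for $j=1,2,3$, and $\gamma=\sum_jc_j(g_j)$. For every $s$, the $a_j$ and $u_j$ are jointly uniform. Put
\[
\tau(b)=D_x(g_1,b_2,b_3)+D_x(b_1,g_2,b_3)+D_x(b_1,b_2,g_3).
\]
Then $\gamma=\sum_ja_j(g_j)-\tau(b)$. Expanding $\tau(u)$ gives
\[
\tau(u)=\tau(b)+2s\eta+3s^2f(x,y),
\]
where $\eta=D_x(b_1,g_2,g_3)+D_x(g_1,b_2,g_3)+D_x(g_1,g_2,b_3)$. In characteristic two the middle term vanishes, so
\[
\gamma=\sum_ja_j(g_j)+\tau(u)+s^2f(x,y).
\]
As squaring permutes $\F_q$, we conclude as before.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Fix $q$, and let $\lambda_q(N)$ be the least share size with which every predicate $f\colon[N]^2\rightarrow\{0,1\}$ can be perfectly realized by a quadratic scheme over $\F_q$. Then
\[
\lambda_q(N)=\begin{cases}
\Theta(N^{1/2}),&q\text{ odd},\\
\Theta(N^{1/3}),&q\text{ even}.
\end{cases}
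\]
\end{corollary}
\begin{proof}
The upper bounds are Proposition~\ref{prop:upper}. For even $q$, the lower bound is Corollary~\ref{cor:cds} with $t=2$ and $d=2$. For odd $q$, Lemma~\ref{lem:split} and Theorem~\ref{thm:quadratic} let us pass to the linear part, and we apply Corollary~\ref{cor:cds} with $t=2$ and $d=1$.
\end{proof}

\begin{remark}
The hypothesis in Theorem~\ref{thm:quadratic} that $Q$ be split cannot be dropped. For even $q$, the quadratic scheme of Proposition~\ref{prop:upper} beats every linear scheme on almost all predicates. Its quadratic monomials join variables from three groups $b_1,b_2,b_3$, so Lemma~\ref{lem:split}(b) does not extend from two groups to three.
\end{remark}

Collecting Corollary~\ref{cor:almost}, Lemma~\ref{lem:split} and Theorems~\ref{thm:quadratic} and~\ref{thm:one}, we obtain our answer to Problem~\ref{prob}.

\begin{theorem}[Main result]\label{thm:main}
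\leavevmode
\begin{enumerate}
\item[(a)] Let $d\geq1$. For almost all access structures on $n$ parties, every weak realization of randomness degree at most $d$, over any finite field, has share size at least $2^{n/(d+1)-O(\log n)}$. The implied constant is absolute.
\item[(b)] If a quadratic scheme in odd characteristic realizes $f$ perfectly, then so does its linear part.
\item[(c)] Every perfect scheme of randomness degree at most one can be replaced by a perfect linear scheme without increasing the information ratio.
\end{enumerate}
\end{theorem}

\section{Conclusion and open questions}

Sharing by polynomials of constant degree requires exponentially long shares for almost all access structures, however the secret is reconstructed. For perfect quadratic schemes the characteristic decides whether anything is gained over linear schemes: in odd characteristic nothing is, and in characteristic two the known gain for two-server CDS is the largest possible.

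Several questions remain. For general quadratic schemes in characteristic two, and for higher degrees, our unconditional bounds come from counting, and the explicit bound of Corollary~\ref{cor:clique} is conditional. It would be interesting to know whether every perfect quadratic scheme over $\F_2$ can be simulated by a linear scheme with polynomial overhead. This would give explicit exponential bounds in that case too.

Theorem~\ref{thm:main}(a) bounds the share size, so it gives no bound on the information ratio when the secret is very long. For that measure we cover only the schemes of Theorems~\ref{thm:quadratic} and~\ref{thm:one}. The proof of Theorem~\ref{thm:quadratic} also uses that every element of $\F_q^k$ is a possible secret. We do not know whether a reduction to linear schemes exists when only the secrets $0$ and $1$ are allowed, although Theorem~\ref{thm:main}(a) still applies there.

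Finally, the exponent $1/(d+1)$ for two-server CDS is attained for $d=1$, and for $d=2$ in characteristic two. We leave open whether it is attained for any $d\geq3$.

\end{document}
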